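\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\def\C{{\mathbf{C}}}
\def\P{{\mathbf{P}}}
\def\N{{\mathfrak{N}}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\begin{document}
\title{A short proof of Eremenko's description of normal curves in $\C^*$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
Eremenko characterized the normal holomorphic maps $\C^*\to\P^n$ in terms of
the zeros and circular means of their coordinates. We derive his theorem
from two elementary inequalities, with no compactness argument for
sequences of curves.
\end{abstract}

Consider a holomorphic map $f:\C^*\to\P^n$, given by a vector
$F=(g_0,\ldots,g_n)$ of functions that are holomorphic in $\C^*$ and never
vanish simultaneously. We give $\P^n$ the Fubini--Study metric and $\C^*$
the metric $|dz|/|z|$, whose discs are
$$D(w,\delta)=\{we^\tau:|\tau|<\delta\}.$$
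One calls $f$ {\em normal} when it is uniformly continuous for these metrics.

By a {\em canonical product} we mean a function
\begin{equation}\label{can}
g(z)=Az^m\prod_{|a|<1}(1-a/z)\prod_{|a|\geq1}(1-z/a),
\end{equation}
where $A$ is a constant, $m$ is an integer, and the zeros $a$, repeated
according to multiplicity, satisfy $\sum\min\{|a|,1/|a|\}<\infty$.

Suppose that all the $g_j$ are canonical products. For $n=1$, Ostrowski
\cite{O} determined which choices of the parameters in (\ref{can}) make $f$
normal; accounts are given in \cite[Ch.~VI]{M} and \cite[\S3]{E1}.
Eremenko \cite{E2} solved the problem for all $n$.
Our purpose is to give a shorter and more elementary proof of his theorem.
The two proofs are compared after the theorem has been proved.

We first fix some notation. For $g$ holomorphic in $\C^*$, put
$$\N(t,g)=\frac1{2\pi}\int_{-\pi}^{\pi}\log|g(e^{t+i\theta})|\,d\theta,
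\qquad \N(t,F)=\max_j\N(t,g_j).$$
These are convex functions of $t$, and $\N'$ stands for the right derivative.
Coordinates that vanish identically affect neither normality nor the
conditions stated below, so we discard them.

Let $\rho(w)$ be the factor by which $f$ stretches lengths at $w$.
If $G(\tau)$ is any holomorphic vector representing $f(we^\tau)$ for
$|\tau|<r$, and $\|\cdot\|$ is the Euclidean norm, then the standard
formulas for the Fubini--Study metric (see \cite[\S1]{E1}) read
\begin{equation}\label{lap}
\rho(we^\tau)^2=\frac12\Delta\log\|G\|
=\frac{\|G\|^2\|G'\|^2-|\langle G',G\rangle|^2}{\|G\|^4}.
\end{equation}
In particular $\rho(w)\leq\|G'(0)\|/\|G(0)\|$, and Cauchy's inequality gives
\begin{equation}\label{cauchy}
\rho(w)\leq\frac{\sup_{|\tau|<r}\|G(\tau)\|}{r\,\|G(0)\|}.
\end{equation}

The first of our two inequalities bounds a mean from below by a single value.

\begin{lemma}\label{mean}
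Let $v(t+i\theta)$ be subharmonic in $\C$ and $2\pi$-periodic in $\theta$,
with $v\leq0$ for $|t|\leq4$. Then
$$\frac1{2\pi}\int_{-\pi}^\pi v(i\theta)\,d\theta\geq 8v(0).$$
\end{lemma}

{\em Proof.} The mean $V(t)$ of $v(t+i\theta)$ over a period is convex, and
$V(\pm1)\leq0$. Hence $V(t)\leq(1-|t|)V(0)$ for $|t|\leq1$.
The disc $|t+i\theta|<4$, on which $v\leq0$, contains the rectangle
$|t|\leq1$, $|\theta|\leq\pi$. By the sub-mean value inequality,
$$16\pi v(0)\leq\iint_{|t+i\theta|<4}v\,dt\,d\theta
\leq2\pi\int_{-1}^1V(t)\,dt\leq2\pi V(0).\eqno\Box$$

We can now state the two conditions of \cite{E2}.
\vspace{.1in}

\noindent
(A) {\em To each $R>0$ there corresponds a constant $C(R)$ with}
$$\N(s+t,F)-\N(s,F)-\N'(s,F)t\leq C(R)
\quad\mbox{\em for all real $s$ and $|t|<R$.}$$

\noindent
(B) {\em For some $\delta>0$ and $C>0$ the following holds. If $w\in\C^*$,
$s=\log|w|$, and $I$ is a set of indices such that each $g_j$, $j\in I$,
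has a zero in $D(w,\delta)$, then}
$$\N(s,F)\leq\max_{j\notin I}\N(s,g_j)+C.$$

The maximum of the empty set is $-\infty$. Only the largest possible $I$
matters, so (B) says that for each $w$ there is an index $j$ such that
\begin{equation}\label{good}
g_j\neq0\ \mbox{ in }D(w,\delta),\qquad \N(s,F)\leq\N(s,g_j)+C.
\end{equation}

As noted in \cite{E2}, condition (A) yields a global bound. Indeed,
convexity gives $\N(s+2,F)\geq\N(s,F)+\N'(s,F)+\N'(s+1,F)$. So (A) implies
$\N'(s+1,F)-\N'(s,F)\leq C_1$ with $C_1=C(3)$. Since $\N'$ is monotone,
$|\N'(s+t,F)-\N'(s,F)|\leq C_1(1+|t|)$, and integration gives
\begin{equation}\label{quad}
\N(s+t,F)\leq\N(s,F)+\N'(s,F)t+C_1(1+t^2)\quad\mbox{for all }s,t.
\end{equation}

\begin{theorem}[Eremenko]
Let $g_0,\ldots,g_n$ be canonical products with no common zero.
The curve $f=(g_0:\ldots:g_n)$ is normal if and only if
{\rm (A)} and {\rm (B)} hold.
\end{theorem}

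{\em Proof of necessity.} Let $f$ be normal. Given $w$, put $s=\log|w|$ and
choose $j$ with $|g_j(w)|$ largest, so that
$|g_j(w)|/\|F(w)\|\geq1/\sqrt{n+1}$. The ratios $|g_l|/\|F\|$ are
compositions of $f$ with continuous functions on $\P^n$, so they are
uniformly continuous. Hence there is $\delta>0$, independent of $w$, such that
$$\frac{|g_j|}{\|F\|}\geq\frac1{2\sqrt{n+1}}\quad\mbox{in }D(w,\delta).$$
Thus $g_j$ has no zeros in this disc. Applying (\ref{cauchy}) to
$G(\tau)=(F/g_j)(we^\tau)$, we get $\rho(w)\leq K:=2\sqrt{n+1}/\delta$.
This holds for every $w$, so (\ref{lap}) gives
\begin{equation}\label{bdd}
\Delta_\tau\log\|F(we^\tau)\|\leq2K^2\quad\mbox{for all }\tau\in\C.
\end{equation}
Therefore the function
$$v(\tau)=\log\frac{|g_j(we^\tau)|}{\|F(we^\tau)\|}+K^2(t^2-16),
\qquad\tau=t+i\theta,$$
satisfies the hypotheses of Lemma~\ref{mean}, and
$v(0)\geq-\frac12\log(n+1)-16K^2$.
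Let $U(s)$ be the mean of $\log\|F\|$ over the circle $|z|=e^s$.
The lemma gives the second of the inequalities
\begin{equation}\label{U}
\N(s,F)\leq U(s)\leq\N(s,g_j)+C,\qquad C=4\log(n+1)+112K^2,
\end{equation}
and the first holds because $|g_l|\leq\|F\|$ for all $l$.
This proves (\ref{good}), that is, (B).

By (\ref{U}), $U-C\leq\N(\cdot,F)\leq U$ everywhere. Averaging (\ref{bdd})
over $\theta$ gives $U''\leq2K^2$. Using first the convexity of
$\N(\cdot,F)$ and then these two facts, we obtain
\begin{align*}
\N(s+t,F)-\N(s,F)-\N'(s,F)t
&\leq\N(s+t,F)+\N(s-t,F)-2\N(s,F)\\
&\leq U(s+t)+U(s-t)-2U(s)+2C\\
&\leq2K^2t^2+2C.
\end{align*}
This proves (A).\hfill$\Box$
\vspace{.1in}

For the converse we must pass from means back to values. Let
$$k(t)=\frac{d^2}{dt^2}\log(1+e^t)=\frac{e^t}{(1+e^t)^2}.$$
This is an even probability density with exponential decay, and
integration by parts gives
\begin{equation}\label{kernel}
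\int_{-\infty}^\infty(x\pm t)^+k(t)\,dt
=\int_{-\infty}^x(x-t)k(t)\,dt=\log(1+e^x).
\end{equation}
We put
$$E(s,g)=\int_{-\infty}^\infty\N(s+t,g)k(t)\,dt-\N(s,g).$$

\begin{lemma}\label{values}
Let $g$ be a canonical product, $w\in\C^*$ and $s=\log|w|$. Then
$$\log|g(w)|-\N(s,g)\leq E(s,g).$$
If $g$ has no zeros in $D(w,\delta)$, then also
$$\log|g(w)|-\N(s,g)\geq-L\,E(s,g),$$
where $L>0$ depends only on $\delta$.
\end{lemma}

{\em Proof.} Both $\log|g(w)|-\N(s,g)$ and $E(s,g)$ are the sums of the
corresponding quantities for the factors in (\ref{can}). (For $E$ use
monotone convergence, since $1-z/a$ and $1-a/z$ have non-negative means $\N$.)
Both quantities vanish for a monomial $Az^m$, and the quotient of $1-z/a$
and $1-a/z$ is a monomial. So it is enough to treat $g=1-z/a$ with
$|a|\geq|w|$, and $g=1-a/z$ with $|a|<|w|$.

In either case $g(w)=1-\epsilon$ with $0<|\epsilon|\leq1$, and Jensen's
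formula gives $\N(s+t,g)=(\log|\epsilon|\pm t)^+$. By (\ref{kernel}),
$$\log|g(w)|-\N(s,g)=\log|1-\epsilon|,\qquad E(s,g)=\log(1+|\epsilon|).$$
The first assertion is now the triangle inequality.
If $a\notin D(w,\delta)$, then $\epsilon\notin D(1,\delta)$. On the set
$\{0<|\epsilon|\leq1\}\setminus D(1,\delta)$ the ratio
$\log|1-\epsilon|/\log(1+|\epsilon|)$ is bounded, because it is continuous
for $\epsilon\neq0,1$ and stays bounded as $\epsilon\to0$.
This gives the second assertion.\hfill$\Box$
\vspace{.1in}

{\em Proof of sufficiency.} Assume (A) and (B). Integrate (\ref{quad})
against $k(t)\,dt$. The linear term drops out, and since
$\N(\cdot,g_l)\leq\N(\cdot,F)$, we get
\begin{equation}\label{key}
\N(s,g_l)+E(s,g_l)\leq\N(s,F)+C_2\quad\mbox{for all }s\mbox{ and }l,
\end{equation}
where $C_2=C_1\int(1+t^2)k(t)\,dt$. By the first part of Lemma~\ref{values},
\begin{equation}\label{upper}
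\log|g_l(z)|\leq\N(\log|z|,F)+C_2\quad\mbox{for all }z\mbox{ and }l.
\end{equation}
Now fix $w$, put $s=\log|w|$, and take $j$ as in (\ref{good}).
Then (\ref{key}) gives $E(s,g_j)\leq C+C_2$. By the second part of
Lemma~\ref{values},
\begin{equation}\label{lower}
\log|g_j(w)|\geq\N(s,F)-C_3,\qquad C_3=C+L(C+C_2).
\end{equation}
Represent $f(we^\tau)$ by
$$G(\tau)=F(we^\tau)\exp\bigl(-\N(s,F)-\N'(s,F)\tau\bigr).$$
By (\ref{upper}) and (\ref{quad}), each coordinate of $G$ has modulus at most
$e^{2C_1+C_2}$ for $|\tau|<1$. By (\ref{lower}), $\|G(0)\|\geq e^{-C_3}$.
So (\ref{cauchy}) yields
$$\rho(w)\leq\sqrt{n+1}\,e^{2C_1+C_2+C_3}.$$
The bound does not depend on $w$. Hence $f$ is Lipschitz, and therefore
normal.\hfill$\Box$
\vspace{.1in}

Let us compare this with the argument of \cite{E2}, the only other proof
for $n\geq2$ that we know. There, a convergent sequence of curves is lifted
to a convergent sequence of vectors by solving a Cousin problem with bounds.
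Compactness criteria for tuples of convex functions are then applied, and
the coordinates whose normalized means tend to $-\infty$ are treated
separately from the others.

Here Lemma~\ref{mean} replaces the lifting and the compactness criteria, and
it gives both necessary conditions at once. The bound (\ref{bdd}) to which
it is applied is a familiar tool for normal curves; see \cite{E3}.
The normalization by a tangent line of $\N(\cdot,F)$ is taken from \cite{E2}.
So is the upper estimate in Lemma~\ref{values}, which appears in the proof of
Lemma~4 there and is used for the coordinates that tend to zero. For entire
functions it is a classical inequality, usually attributed to Valiron.
What we add is that the same quantity $E$ also gives the lower estimate, so
that the single inequality (\ref{key}) controls all coordinates. No
subsequences or cases remain, and the constants are effective in both
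directions. The relation between (A), (B) and Ostrowski's conditions is
discussed at the end of \cite{E2}.

We close with two remarks on the hypothesis (\ref{can}). First, every normal
curve has a representation by canonical products. This is stated in
\cite{E2} and is not part of the theorem, but it follows from our estimates
by Hadamard's usual argument.

Take any representation $F$ of a normal curve. The proof of necessity did not
use (\ref{can}), so (\ref{quad}) and (\ref{U}) hold. Hence the convex
functions $U(t)$ and $\N(t,g_j)$ are $O(t^2)$ as $|t|\to\infty$. By Jensen's
formula, $g_j$ has $O(t)$ zeros in $e^{-t}<|z|<e^t$. Thus
$g_j=P_je^{\phi_j}$, where $P_j$ is a canonical product and $\phi_j$ is a
Laurent series in $\C^*$ with no constant term. Since
$\N(t,P_j)=\N(t,g_j)$, the bound (\ref{upper}) holds for $P_j$.
On the circle $|z|=e^t$, the functions $\log|P_j|$ and $\log(|g_j|/\|F\|)$
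are therefore bounded above by $O(t^2)$ and have means $O(t^2)$, so their
$L^1(d\theta)$ norms are $O(t^2)$. The same then holds for
${\rm Re}\,(\phi_j-\phi_l)$. If $\phi_j-\phi_l=\sum c_mz^m$, the Fourier
coefficients of this real part are $(c_me^{mt}+\overline{c_{-m}}e^{-mt})/2$,
so all $c_m$ vanish. Hence $(P_0,\ldots,P_n)$ represents $f$.

Second, sufficiency fails for general representations. For $F=(1,e^z)$ there
are no zeros and both means vanish identically, so (A) and (B) hold. But
$\rho(iy)=|y|/2$ for real $y\neq0$, so the curve is not normal.

\end{document}
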